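\documentclass[runningheads,a4paper,envcountsect,envcountsame]{llncs}

\usepackage{amsmath,amssymb,mathpartir,stmaryrd}

\newcommand{\Act}{\mathsf{Act}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Bx}{\square}
\newcommand{\Di}{\lozenge}
\newcommand{\Le}{\blacklozenge}
\newcommand{\den}[1]{\llbracket#1\rrbracket}
\newcommand{\defeq}{\triangleq}
\newcommand{\cert}{\mathrel{\triangleleft}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\fA}{\mathfrak{A}}

\begin{document}

\mainmatter

\title{Axiomatising Two-Way Fixpoint Logics over Finite Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Two-Way Fixpoint Logics over Finite Models}
\institute{}
\maketitle

\begin{abstract}
When each necessity modality is given its left adjoint, the possibility modality of
the converse relation, the modal $\mu$-calculus loses the finite model property.
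Validity over finite models was shown decidable in 2002, but to our knowledge it has
not been axiomatised. We show that Kozen's axioms, the adjunction, and one further
rule, unrestricted Scott induction, are sound and complete for finite models. The
proof builds models out of paths that resemble Fitch-style contexts, and uses the adjunction to transpose
each demand on an outer context into one that needs no converse. We extend the theorem
to nominals and the universal modality, and to guarded negation fixpoint logic, whose
finitely valid sentences are exactly those derivable in first-order logic with the
rules of Park and Scott.
\end{abstract}


\section{Introduction}

A completeness theorem ties a proof system to a class of models, and in computer
science the intended models are often finite: databases, circuits, the state spaces of
protocols. The prospects for such a theorem depend sharply on the logic. For
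first-order logic there is none, as the finitely valid sentences are not recursively
enumerable~\cite{Trakhtenbrot}. For the modal $\mu$-calculus no new one is needed. A
formula with a countermodel has a finite countermodel~\cite{Kozen88}, so the
completeness of Kozen's axioms~\cite{Kozen83}, proved by
Walukiewicz~\cite{Walukiewicz}, covers finite models also.

Between these lies the \emph{two-way} $\mu$-calculus, in which every relation may also
be followed backwards, as with past-time operators or the inverse roles of description
logic. This destroys the finite model property~\cite{Streett}: we can say that there
is an infinite path forwards, from each point of which all paths backwards are finite.
The logic therefore has two sets of validities. Validity over all models is
decidable~\cite{Vardi}, and has infinitary and cyclic proof
systems~\cite{AJL,AELMV,KV}. Validity over finite models was proved decidable by
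Boja\'nczyk~\cite{Bojanczyk}, and his result has been extended to guarded fixpoint
logic~\cite{BB} and guarded negation fixpoint logic~\cite{BCS}. However, as far as we
know, no system of finitely many axiom and rule schemes has been found for the finite
validities of any of these three logics. This paper provides such systems.

Our construction has a parallel in Clouston's analysis~\cite{Clouston} of Fitch-style modal
deduction. There one uses a box by entering a subordinate proof, and the context
records each entry with a \emph{lock}. Clouston observed that a lock denotes the
\emph{left adjoint} of the box, applied to all that lies outside the subordinate proof,
and obtained completeness by making this adjoint a connective. In Kripke semantics the
left adjoint is the diamond of the converse relation. We borrow the vocabulary of locks
to describe the unravelling of a model. Any Kripke model, whether or not it respects converses, generates a tree
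of contexts, in which we step forwards by adding a lock and backwards by removing one.
A box asserted inside a subordinate proof then makes a demand on the context outside.
The adjunction transposes this into a demand made from the outside looking in, and such
demands fall under Walukiewicz's theorem.

It remains to capture finiteness. A least fixpoint is justified by an unfolding that
cannot be continued forever. In a finite model the unfolding also cannot be traced
\emph{backwards} forever, and Boja\'nczyk's work shows in essence that finiteness asks
no more. We express by a formula that a set of points has a justification of this
kind, and prove that each least fixpoint satisfies this formula by the induction rule
of Scott and de Bakker~\cite{SdB}. That rule is normally confined to continuous
operators and admissible properties. Over finite models it is sound with no
restriction, and it turns out to be all that is missing.

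In Section~\ref{sec:logic} we present the proof system and state the main theorem,
which we prove in Section~\ref{sec:complete}. In Section~\ref{sec:hybrid} we add
nominals and the universal modality. In Section~\ref{sec:guarded} we move to
first-order logic with fixpoints, and show that the same rules derive every finitely
valid sentence of guarded negation fixpoint logic. Section~\ref{sec:concl} discusses
related work and the questions that remain. The longer proofs are given in full in the
appendices.


\section{The Two-Way $\mu$-Calculus}\label{sec:logic}

Fix a finite set $\Act$ of actions with an involution $a\mapsto\breve a$. We allow
$a=\breve a$, which will give a symmetric relation. Formulae are defined by
\[
  \varphi \;\defeq\; x \mid \bot \mid \varphi\to\varphi \mid \Bx_a\varphi \mid
  \mu x.\varphi
\]
where $x$ is a propositional variable, all of whose free occurrences in $\varphi$ must
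be positive in the last case. The other connectives, including $\Di_a$ and $\nu$, are
defined as usual, and substitution avoids capture. We write $\Le_a$ for
$\Di_{\breve a}$, and, with $z$ fresh,
\[
  \A\varphi \;\defeq\; \nu z.\Big(\varphi\land\bigwedge_{a\in\Act}\Bx_a z\Big).
\]

\subsection{Proof System}

\emph{Kozen's system} consists of the classical tautologies, the axiom K for each
$\Bx_a$, modus ponens, necessitation, uniform substitution, and the first line of
Figure~\ref{fig:rules}. Our system, written $\vdash$, adds the second line. The axiom
$\varepsilon$ is the counit of the adjunction $\Le_a\dashv\Bx_a$. The unit is the
contrapositive of $\varepsilon$ for $\breve a$. In Scott's rule $\chi$ is any formula,
and $x$ may occur in it with either polarity.

\begin{figure}[t]
\begin{mathpar}
  \inferrule*[right=Fix]{ }{\varphi[\mu x.\varphi/x]\to\mu x.\varphi}
  \and
  \inferrule*[right=Park]{\varphi[\psi/x]\to\psi}{\mu x.\varphi\to\psi}
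  \\
  \inferrule*[right=$\varepsilon$]{ }{\Le_a\Bx_a\varphi\to\varphi}
  \and
  \inferrule*[right=Scott]{\chi[\bot/x] \\ \chi\to\chi[\varphi/x]}{\chi[\mu x.\varphi/x]}
\end{mathpar}
\caption{Fixpoint and adjunction rules}
\label{fig:rules}
\end{figure}

We freely use the standard consequences of Kozen's system: monotonicity, replacement
of equivalents, coinduction, conversion to negation normal form, and the rule that
takes $\varphi$ to $\A\varphi$. By Beki\v{c}'s lemma~\cite{AN} the least solution of a
finite positive system of equations is definable, and obeys the vector forms of
\textsc{Fix} and \textsc{Park}.

\subsection{Kripke Semantics}

A \emph{model} has a non-empty set of points, a relation $R_a$ for each action, and a
valuation $V$. The set $\den{\varphi}$ is defined as usual, so $\A\varphi$ says that
$\varphi$ holds at all reachable points. A model is \emph{two-way} if $R_{\breve a}$ is
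the converse of $R_a$ for every $a$. Our main result is:

\begin{theorem}[Finite Soundness and Completeness]\label{thm:main}
$\vdash\varphi$ if and only if $\varphi$ holds at every point of every finite two-way
model.
\end{theorem}

For soundness only Scott's rule needs comment. Put $\varphi^0=\bot$ and
$\varphi^{n+1}=\varphi[\varphi^n/x]$. If the premises hold in all finite two-way
models then so does each $\chi[\varphi^n/x]$, by induction. In a model with $n$ points,
$\den{\varphi^n}=\den{\mu x.\varphi}$.

We can for example derive that if all $a$-paths are finite, then so are all
$\breve a$-paths. Let $\beta=\nu z.\Le_a z$ and $\chi=\A(\beta\to x)\to\neg\beta$.
Clearly $\vdash\chi[\bot/x]$. From $\beta\to\Le_a\beta$ and $\varepsilon$ we get
$\vdash\A(\beta\to\Bx_a x)\to\A(\beta\to x)$, and so $\vdash\chi\to\chi[\Bx_a x/x]$.
Scott's rule then yields
\[
  \vdash\A(\mu x.\Bx_a x)\to\neg\nu z.\Le_a z .
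\]
This fails on the natural numbers, with $R_a$ taking each $n+1$ to $n$. Scott's rule is
hence not redundant.

Call a formula \emph{one-way valid} if it holds at every point of every finite model,
two-way or not. We will use the following combination of the finite model property and
completeness for the ordinary $\mu$-calculus.

\begin{theorem}[Kozen~\cite{Kozen88}, Walukiewicz~\cite{Walukiewicz}]\label{thm:oneway}
Every one-way valid formula is derivable in Kozen's system.
\end{theorem}


\section{Left Adjoints and Finite Completeness}\label{sec:complete}

In this section we prove the completeness half of Theorem~\ref{thm:main}. To each
formula $\varphi$ we attach a formula $B_\varphi(y)$, which says that the points
satisfying $y$ have a strong kind of evidence for $\varphi$. We show that
$B_\varphi(\varphi)$ is derivable, and that such evidence yields a finite model.

\subsection{Contexts}

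A \emph{tree} is a countable rooted tree with each edge labelled by an action and each
node labelled by a set of variables. We regard it as a two-way model, by letting an
$a$-edge from $s$ to its child $t$ contribute both $sR_at$ and $tR_{\breve a}s$.

Let $N$ be any finite model and $w_0$ a point of it. A \emph{context} is a sequence
\[
  w_0,\;(a_1,i_1),\;w_1,\;\ldots,\;(a_n,i_n),\;w_n
\]
where $w_{j-1}R_{a_j}w_j$ in $N$ and $i_j\in\mathbb{N}$. We think of $(a,i)$ as a lock
for $\Bx_a$, and write $\last$ for the map sending a context to its final point. The
contexts form a tree $T(N,w_0)$, in which $s$ has the $a$-children $s,(a,i),v$ and
satisfies the same variables as $\last(s)$. The indices $i$ serve only to make this the
\emph{$\omega$-expansion} of $N$ in the sense of~\cite{JW}.

The tree has backward steps with no counterpart in $N$. The left adjoint is what
controls them.

\begin{lemma}[Transposition]\label{lem:transpose}
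Let $y,z$ be variables.
\begin{enumerate}
\item If $N,w\models\A(y\to\Di_a z)$ then $y\to\Di_a z$ holds throughout $T(N,w)$.
\item If $N,w\models\A(y\to\Bx_a z)\land\A(\Le_a y\to z)$ then $y\to\Bx_a z$ holds
throughout $T(N,w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s$ satisfy $y$. In the first case $s$ has an $a$-child satisfying $z$. In the
second, let $sR_at$. If $t$ is an $a$-child of $s$ then $t$ satisfies $z$ by the first
conjunct. Otherwise $s$ is an $\breve a$-child of $t$, so $\last(t)$ satisfies
$\Le_a y$ in $N$, and the second conjunct applies. \qed
\end{proof}

We need two published results on monadic second-order logic (MSO), with finitely many
labels. The first is the lemma from which Janin and Walukiewicz deduce their expressive
completeness theorem. The second is Rabin's basis theorem, transferred from the binary
tree by the usual coding with first children and next siblings.

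\begin{theorem}[Janin and Walukiewicz~\cite{JW}]\label{thm:jw}
For each MSO sentence $\theta$ about trees there is a formula $\theta^\vee$, whose free
variables are among the labels used by $\theta$, such that $N,w\models\theta^\vee$ if
and only if $T(N,w)\models\theta$.
\end{theorem}

\begin{theorem}[Rabin~\cite{Rabin}]\label{thm:rabin}
An MSO sentence that holds in some tree holds in a \emph{regular} tree, that is, one
with finitely many subtrees up to isomorphism.
\end{theorem}

\subsection{Certificates}

Let $\varphi$ be in negation normal form, so that it is built from $\top$, $\bot$,
variables and negated free variables by $\land,\lor,\Di_a,\Bx_a,\mu,\nu$. By a
subformula we always mean an occurrence. The \emph{leaves} are the constants and the
free variables, negated or not.

Given a model, a \emph{position} is a pair $(s,\psi)$ of a point and a subformula. As
in the usual evaluation game, there are \emph{moves}
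\begin{itemize}
\item from $(s,\psi_1\land\psi_2)$ and $(s,\psi_1\lor\psi_2)$ to each $(s,\psi_i)$;
\item from $(s,\Di_a\psi)$ and $(s,\Bx_a\psi)$ to each $(t,\psi)$ with $sR_at$;
\item from $(s,\mu x.\psi)$ and $(s,\nu x.\psi)$ to $(s,\psi)$;
\item from $(s,x)$, for $x$ bound, to $(s,\beta)$, where $\beta$ is the subformula
binding $x$.
\end{itemize}
A \emph{strategy} is a set of positions together with a set of moves between them,
called its \emph{edges}, such that for each of its positions $(s,\psi)$:
\begin{itemize}
\item if $\psi$ is a leaf then $s\models\psi$;
\item if $\psi$ is a disjunction or a diamond then some move from $(s,\psi)$ is an
edge;
\item otherwise every move from $(s,\psi)$ is an edge.
\end{itemize}

Let $\beta$ be a subformula of the form $\mu x.\psi$. A \emph{$\beta$-path} is a path
of edges that uses only subformulae of $\beta$, including $\beta$ itself. It is
\emph{bad} if it visits $\beta$ infinitely often, and either has the form
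$p_0\to p_1\to\cdots$ (\emph{forward}) or the form $\cdots\to p_1\to p_0$
(\emph{backward}). The adequacy of the evaluation game~\cite{EJ,AN} says that if a
strategy contains $(s,\varphi)$ and has no forward bad path, then $s\models\varphi$.

A \emph{certificate} is a strategy with no bad path in either direction. For a set $X$
of points we write $X\cert\varphi$ if a single certificate contains $(s,\varphi)$ for
all $s\in X$. This passes to subsets of $X$, and $\emptyset\cert\varphi$ always holds.

\begin{lemma}[Gluing]\label{lem:glue}
In any model:
\begin{enumerate}
\item if $\varphi$ is a leaf then $\den{\varphi}\cert\varphi$;
\item if $X_1\cert\psi_1$ and $X_2\cert\psi_2$ then
$X_1\cap X_2\cert\psi_1\land\psi_2$ and $X_1\cup X_2\cert\psi_1\lor\psi_2$;
\item if $X\cert\psi$ then $\Di_aX\cert\Di_a\psi$ and $\Bx_aX\cert\Bx_a\psi$;
\item if $X\cert\psi$ and $V(x)\subseteq X$ then $X\cert\nu x.\psi$;
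\item if $X\cert\psi$ and $V(x)\cert\mu x.\psi$ then $X\cert\mu x.\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is immediate. For items 2 and 3, add the positions for the whole formula to the
given certificates, with the evident edges. The new positions lie on no $\beta$-path.

For item 4, let $\varphi=\nu x.\psi$. To the certificate for $\psi$ add the edge
$(s,\varphi)\to(s,\psi)$ for each $s\in X$. Each of its positions $(s,x)$, formerly a
leaf, has $s\in V(x)\subseteq X$, so we may add $(s,x)\to(s,\varphi)$. Every
$\mu$-subformula $\beta$ lies within $\psi$, so no new edge is on a $\beta$-path.

For item 5, let $\varphi=\mu x.\psi$, let $\Sigma_0$ witness $V(x)\cert\varphi$, and
let $\Sigma_1$ witness $X\cert\psi$. We form a strategy in three layers.
\begin{itemize}
\item The bottom layer is $\Sigma_0$, with its edges.
\item The middle layer consists of the positions of $\Sigma_1$ not in $\Sigma_0$, with
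their outgoing edges from $\Sigma_1$. A former leaf $(s,x)$ in this layer has
$s\in V(x)$, and is given the edge to $(s,\varphi)$, which is in $\Sigma_0$.
\item The top layer consists of those $(s,\varphi)$ with $s\in X$ that are not in
$\Sigma_0$, each with its edge to $(s,\psi)$.
\end{itemize}
No edge goes to a higher layer, and none enters the top layer. So a path that is
infinite in one direction has all but finitely many of its edges within the bottom
layer, or all but finitely many within the middle layer. A bad path would thus give a
bad path of $\Sigma_0$ or of $\Sigma_1$. \qed
\end{proof}

\begin{lemma}[Definability]\label{lem:define}
For each $\varphi$ and fresh $y$ there is a formula $B_\varphi(y)$, with free variables
among $y$ and those of $\varphi$, such that for all finite $N$,
\[
  N,w\models B_\varphi(y) \quad\mbox{if and only if}\quad
  V(y)\cert\varphi \mbox{ in } T(N,w).
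\]
\end{lemma}
\begin{proof}
A strategy on a tree is recorded by finitely many sets of nodes. We use one set for
each subformula to record the positions. An edge stays at its node, or joins a parent
and a child in one of two directions. We record it at the deeper node, using three sets
for each pair of subformulae. The conditions on a strategy are then first-order.

Reachability along $\beta$-paths is MSO definable. There is a forward bad $\beta$-path
exactly when there is a non-empty set $Z$ of nodes such that from each $(s,\beta)$ with
$s\in Z$ a non-empty $\beta$-path leads to some $(t,\beta)$ with $t\in Z$. Backward bad
paths are expressed by reversing the edges. So being a certificate is an MSO property
of the recording sets. Quantify these sets existentially and apply
Theorem~\ref{thm:jw}. \qed
\end{proof}

We write $B_\varphi(\psi)$ for the result of substituting $\psi$ for $y$.

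\subsection{Derivations}

\begin{theorem}[Certification]\label{thm:certify}
$\vdash B_\varphi(\varphi)$ for every $\varphi$ in negation normal form.
\end{theorem}
\begin{proof}
By induction on $\varphi$. Let $y,z,z_1,z_2$ be fresh, and let $\circ$ be $\land$ or
$\lor$. According to the form of $\varphi$, consider the formulae
\[
\begin{array}{l@{\qquad}l}
  \mbox{leaf} & \A(y\to\varphi)\to B_\varphi(y) \\[3pt]
  \psi_1\circ\psi_2 &
    B_{\psi_1}(z_1)\land B_{\psi_2}(z_2)\land\A(y\to z_1\circ z_2)\to B_\varphi(y)
    \\[3pt]
  \Di_a\psi & B_\psi(z)\land\A(y\to\Di_a z)\to B_\varphi(y) \\[3pt]
  \Bx_a\psi & B_\psi(z)\land\A(y\to\Bx_a z)\land\A(\Le_a y\to z)\to B_\varphi(y)
    \\[3pt]
  \nu x.\psi & B_\psi(y)\land\A(x\to y)\to B_\varphi(y) \\[3pt]
  \mu x.\psi & B_\varphi(\bot) \quad\mbox{and}\quad
    B_\psi(y)\land B_\varphi(x)\to B_\varphi(y)
\end{array}
\]
Each is one-way valid. Indeed, by Lemma~\ref{lem:define}, its truth at $N,w$ follows
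from the corresponding item of Lemma~\ref{lem:glue} applied to $T(N,w)$, using
Lemma~\ref{lem:transpose} in the two modal cases. So each is derivable by
Theorem~\ref{thm:oneway}.

In the first four cases substitute $\varphi$ for $y$, and $\psi,\psi_1,\psi_2$ for
$z,z_1,z_2$. The $B$-antecedents are then derivable by induction. Every other
antecedent becomes $\A$ applied to a tautology, except for
$\A(\Le_a\Bx_a\psi\to\psi)$, which follows from $\varepsilon$.

For $\varphi=\nu x.\psi$, substitute $\psi$ for $y$. By induction we obtain
$\vdash\A(x\to\psi)\to B_\varphi(\psi)$. Now substitute $\varphi$ for $x$, noting that
$x$ is not free in $B_\varphi(y)$. As $\vdash\varphi\leftrightarrow\psi[\varphi/x]$,
the antecedent is derivable and the consequent is provably equivalent to
$B_\varphi(\varphi)$.

For $\varphi=\mu x.\psi$, substitute $\psi$ for $y$. By induction we obtain
$\vdash B_\varphi(x)\to B_\varphi(\psi)$. This and $\vdash B_\varphi(\bot)$ are the
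premises of Scott's rule with $\chi=B_\varphi(x)$, and its conclusion is
$B_\varphi(\varphi)$. \qed
\end{proof}

\subsection{Finite Models}

We now turn certificates into finite models. The next two lemmas follow
Boja\'nczyk's analysis~\cite{Bojanczyk}; we prove them in the form that we need. Call a
strategy \emph{bounded} if there is a number $K$ such that, for every $\mu$-subformula
$\beta$, no $\beta$-path visits $\beta$ more than $K$ times.

\begin{lemma}[Boundedness]\label{lem:bounded}
If a tree, labelled additionally by the sets recording a certificate, is regular, then
that certificate is bounded.
\end{lemma}
\begin{proof}
By a pumping argument, given in Appendix~\ref{app:bounded}. \qed
\end{proof}

\begin{lemma}[Folding]\label{lem:fold}
If a bounded strategy on a two-way model contains $(s,\varphi)$, then $\varphi$ holds
at some point of a finite two-way model.
\end{lemma}
\begin{proof}
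For each $\mu$-subformula $\beta$ and each position $(t,\psi)$ of the strategy with
$\psi$ within $\beta$, let $c_\beta(t,\psi)\leq K$ be the largest number of visits to
$\beta$ on a $\beta$-path starting there. Along an edge within $\beta$ this number does
not increase, and along an edge leaving a position $(t,\beta)$ it decreases.

Identify two points if they satisfy the same free variables of $\varphi$, occur in the
strategy with the same subformulae, and have the same values $c_\beta$ for these. There
are finitely many classes. Relate two classes by $R_a$ if some members are so related.
This gives a finite two-way model.

The images of the positions and edges form a strategy on it. The only condition that is
not immediate is for boxes. If $([t],\Bx_a\psi)$ is a position and $[t]R_a[u]$, choose
members with $t'R_au'$. Then $(t',\Bx_a\psi)$ is a position of the original strategy,
which therefore has the edge to $(u',\psi)$.

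The numbers $c_\beta$ are well defined on the quotient, and behave along its edges as
before. So there is no forward bad path, and $[s]\models\varphi$ by adequacy. \qed
\end{proof}

We can now prove completeness in Theorem~\ref{thm:main}. Given a formula that holds in
all finite two-way models, let $\varphi$ be the negation normal form of its negation.
We claim that $B_\varphi(y)\to\neg y$ is one-way valid. If it fails at $N,w$, then
$T(N,w)$ has a certificate containing $(\mathit{root},\varphi)$. This is an MSO
property of the tree labelled with the recording sets, so by Theorem~\ref{thm:rabin}
some regular labelled tree has it. Lemmas~\ref{lem:bounded} and~\ref{lem:fold} then
give a finite two-way model of $\varphi$, which is impossible.

Hence $\vdash B_\varphi(\varphi)\to\neg\varphi$ by Theorem~\ref{thm:oneway} and
substitution, and $\vdash\neg\varphi$ by Theorem~\ref{thm:certify}. \qed

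\medskip

Note that this derivation uses Scott's rule once for each $\mu$ in $\varphi$, and the
adjunction once for each box. Everything else is done in Kozen's system.


\section{Nominals and the Universal Modality}\label{sec:hybrid}

The hybrid $\mu$-calculus of Sattler and Vardi~\cite{SV} has converses, a universal
modality, and \emph{nominals}, which are propositional constants naming single points.
We take a distinguished action $u=\breve u$ and write $\E$ for $\Di_u$. A two-way model
is \emph{standard} if $R_u$ is the total relation and each nominal holds at exactly one
point. For each action $a$, including $u$, and each nominal $n$, we add the axioms
\[
  \varphi\to\E\varphi \qquad
  \Di_a\E\varphi\to\E\varphi \qquad
  \E n \qquad
  \E(n\land\varphi)\to\Bx_u(n\to\varphi)
\]
Nominals may be neither bound nor substituted for.

\begin{theorem}[Hybrid Soundness and Completeness]\label{thm:hybrid}
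A formula is derivable in the extended system if and only if it holds at every point of
every finite standard model.
\end{theorem}
\begin{proof}
Soundness is as before. For completeness we use induction on the number of nominals.
Let $\varphi$ hold in all finite standard models.

If there are no nominals, let $\varphi'$ be $\varphi$ with $\E$ replaced by
$\neg\A\neg$. Then $\varphi'$ holds at a point of a two-way model exactly when
$\varphi$ holds there in its connected component, with $R_u$ made total. So
$\vdash\varphi'$ by Theorem~\ref{thm:main}. The first two axioms and Park's rule give
$\neg\A\neg\psi\to\E\psi$, and the converse is one-way valid. Replacement yields
$\varphi$.

Otherwise choose a nominal $n$, and put
\[
  \psi^@\;\defeq\;(\neg n\land\psi)\lor(n\land\E(n\land\psi)).
\]
The axioms give $\psi^@\leftrightarrow\psi$. Write $\varphi$ with diamonds rather than
boxes, and obtain $\varphi'$ by applying $(\cdot)^@$ to every free variable, nominal,
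and diamond subformula. By replacement, $\varphi'\leftrightarrow\varphi$ is derivable.

Let $M$ be a finite model that is standard, except that $n$ may hold at any non-empty
set of points. Let $\pi$ collapse that set to a single point, and give the quotient the
image relations and valuation. The quotient is finite and standard, and
\[
  \pi^{-1}(\pi V(p))=V(p)^@ \qquad\qquad
  \pi^{-1}(\Di_aY)=(\Di_a\pi^{-1}Y)^@ .
\]
Also $\pi^{-1}$ commutes with the Boolean operations, and hence with the finite
iterations that compute fixpoints. By induction on formulae,
$\den{\varphi'}=\pi^{-1}\den{\varphi}$, so $\varphi'$ holds throughout $M$.

Thus $\E n\to\varphi'$, with $n$ read as an ordinary variable, holds in all finite
standard models for the remaining nominals. It is derivable by induction. Substituting
the nominal back and using $\E n$ gives $\varphi'$, and so $\varphi$. \qed
\end{proof}


\section{Guarded Negation Fixpoint Logic}\label{sec:guarded}

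Quantifiers also come in adjoint pairs: forgetting the values of some variables gives a
symmetric relation on tuples, whose diamond is $\exists$ and whose box is $\forall$. In
this section we use this to carry Theorem~\ref{thm:main} over to first-order logic with
fixpoints.

\subsection{Proof System}

Fix a finite relational signature. We extend first-order logic with equality by
predicate variables $X$ and formulae $[\mu X\bar x.\psi](\bar y)$. Here $X$ is positive
in $\psi$, and the distinct variables $\bar x$ include all free individual variables of
$\psi$. A predicate variable may be replaced by a formula that has no free individual
variables besides its designated arguments.

Let $\vdash_1$ be a Hilbert system for classical first-order logic with equality over
this language, together with such substitution and the evident forms of \textsc{Fix},
\textsc{Park} and \textsc{Scott}. The last takes $\chi[\bot/X]$ and
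$\chi\to\chi[\psi/X]$ to $\chi[\mu X\bar x.\psi/X]$. The system is sound for finite
structures, as before. By Trakhtenbrot's theorem it cannot be complete for them.

We use guarded negation fixpoint logic (GNFP)~\cite{BCS} as presented by Benedikt et
al.~\cite{BBV}. A \emph{guard} $\alpha$ is a relational atom, an equality, or $\top$.
Formulae are built from guards and atoms $X\bar x$ by $\land$, $\lor$, $\exists$, and
\begin{itemize}
\item $\alpha\land\neg\varphi$, where the free variables of $\varphi$ occur in
$\alpha$;
\item $[\mu X\bar x.\alpha\land\varphi](\bar y)$, where the variables of $\alpha$ are
exactly $\bar x$.
\end{itemize}
The part without predicate variables or fixpoints is called GNFO.

\begin{theorem}[Guarded Soundness and Completeness]\label{thm:guarded}
A GNFP sentence is derivable in $\vdash_1$ if and only if it holds in all finite
structures.
\end{theorem}

This covers unary negation fixpoint logic, and also the sentences of guarded fixpoint
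logic~\cite{GW}, both as presented in~\cite{BBV}. The latter become GNFP sentences on
pushing each guard inwards, which takes only first-order equivalences such as
$\alpha\land\neg\psi\leftrightarrow\alpha\land\neg(\alpha\land\psi)$.

By distributing conjunctions and moving existential quantifiers outwards, every GNFP
formula is provably equivalent to one in the normal form
\[
  \varphi\defeq\bigvee\exists\bar y\bigwedge_{j\in I}\psi_j
  \qquad\quad
  \psi\defeq\alpha\mid X\bar x\mid\alpha\land\neg\varphi\mid
  [\mu X\bar x.\alpha\land\varphi](\bar y)
\]
with each $I$ non-empty. We call each disjunct a \emph{query}.

\subsection{Modal Translation}

The translation is of the kind used in~\cite{GHO,BBV}. Fix a sentence in normal form
with at most $k\geq1$ individual variables, and let $[k]=\{1,\ldots,k\}$. A point will
describe a $k$-tuple of elements, which we refer to by their \emph{names} in $[k]$. The
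actions are the sets $J\subseteq[k]$, with $\breve J=J$; a $J$-step keeps the elements
named in $J$. There are propositional variables $e_{ij}$ for equalities, and
$R_{\bar\imath}$ and $X_{\bar\imath}$ for each relation symbol or predicate variable
and each tuple $\bar\imath$ of names of the right length.

Let $\kappa$ say that the $e_{ij}$ form an equivalence relation that is a congruence
for the $R_{\bar\imath}$, and that
$(\ell\to\Bx_J\ell)\land(\neg\ell\to\Bx_J\neg\ell)$ whenever $\ell$ is an $e_{ij}$ or
$R_{\bar\imath}$ with all its names in $J$.

Given $\psi$ and a map $\sigma$ from its free individual variables to names, we define
a modal formula $\psi^\sigma$. Atoms go to the corresponding variables, and the Boolean
connectives are preserved. The formula $[\mu X\bar x.\alpha\land\varphi](\bar y)$ goes
to component $\sigma\bar y$ of the least solution of the equations
\[
  X_{\bar\imath}=(\alpha\land\varphi)^{\bar x\mapsto\bar\imath}.
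\]

Now take a query $\exists\bar y\bigwedge_{j\in I}\psi_j$. For non-empty $H\subseteq I$,
let $F_H$ be the set of variables free in some $\psi_j$ with $j\in H$. We use an
unknown $Q_{H,\tau}$ for each such $H$ and each partial map $\tau$ from $F_H$ to names.
Its intended meaning is that the values named by $\tau$ extend to an assignment
satisfying all $\psi_j$ with $j\in H$. Its equation has as right hand side the
disjunction of the following.
\begin{description}
\item[(Q1)] $\psi_j^\tau$, if $H=\{j\}$ and $\tau$ is total.
\item[(Q2)] $Q_{H,\tau'}$, for each $\tau'$ extending $\tau$.
\item[(Q3)] $Q_{H_1,\tau|F_{H_1}}\land Q_{H_2,\tau|F_{H_2}}$, for each partition of $H$
into non-empty $H_1,H_2$ with $F_{H_1}\cap F_{H_2}\subseteq\dom\,\tau$.
\item[(Q4)] $\bigwedge_{x\in\dom\,\tau}e_{\tau x,\tau'x}\land\Di_JQ_{H,\tau'}$, for
each $J$ and each $\tau':\dom\,\tau\to J$.
\end{description}
The query goes to component $Q_{I,\sigma}$ of the least solution, with $\sigma$
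restricted to the free variables of the query.

In the other direction, fix fresh individual variables $\bar v=v_1,\ldots,v_k$. We read
each propositional variable as a $k$-ary predicate variable applied to $\bar v$, read
$\Bx_J$ as universal quantification over the $v_i$ with $i\notin J$, and read $\mu$ as
a $k$-ary fixpoint. We then substitute $v_i=v_j$, $Rv_{\bar\imath}$ and
$Xv_{\bar\imath}$ for the free occurrences of $e_{ij}$, $R_{\bar\imath}$ and
$X_{\bar\imath}$. Write $\theta^\dagger$ for the result of doing this to a modal
formula $\theta$.

\subsection{Finite Completeness}

The following two lemmas are proved in Appendix~\ref{app:guarded}.

\begin{lemma}[Interpretation]\label{lem:interp}
\begin{enumerate}
\item If $\vdash\theta$ then $\vdash_1\theta^\dagger$.
\item $\vdash_1(\A\kappa)^\dagger$.
\item $\vdash_1(\psi^\sigma)^\dagger\leftrightarrow\psi[v_{\sigma x}/x]$, substituting
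for every free $x$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Decoding]\label{lem:decode}
Let $\varphi$ be a sentence. If $\A\kappa\land\varphi^\emptyset$ holds at a point of a
finite two-way model, then $\varphi$ holds in a finite structure.
\end{lemma}

Theorem~\ref{thm:guarded} now follows. Given a sentence true in all finite structures,
let $\varphi$ be a normal form of its negation, guarded by $\top$. By
Lemma~\ref{lem:decode} and Theorem~\ref{thm:main},
$\vdash\neg(\A\kappa\land\varphi^\emptyset)$. The three parts of
Lemma~\ref{lem:interp} then give $\vdash_1\neg\varphi$. \qed


\section{Related and Further Work}\label{sec:concl}

\textbf{\emph{Finite satisfiability.}} The closest earlier work is
Boja\'nczyk's~\cite{Bojanczyk}, which builds on Vardi's reduction of two-way automata
to one-way automata on trees~\cite{Vardi}. He characterised finite satisfiability by
tree models in which the unfolding of least fixpoints is bounded, and
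Lemmas~\ref{lem:bounded} and~\ref{lem:fold} are a version of that argument.
B\'ar\'any and Boja\'nczyk~\cite{BB} and B\'ar\'any et al.~\cite{BCS} extended the
decision procedure to guarded logics. These works decide finite validity, but give no
deductive system. What we add is Theorem~\ref{thm:certify}: the existence of a
certificate, expressed as a formula, is an invariant for Scott induction.

\textbf{\emph{Proof systems for converse.}} Afshari et al.~\cite{AJL} gave an
infinitary nested sequent calculus for the two-way $\mu$-calculus. Cyclic calculi were
given by Afshari et al.~\cite{AELMV}, by Rooduijn and Venema~\cite{RV} for the
alternation-free fragment, and by Kloibhofer and Venema~\cite{KV}. Enqvist~\cite{Enqvist}
studied Hilbert systems for flat fixpoint logics with converse. All of these are sound
for infinite models, so none derives the example of Section~\ref{sec:logic}. The
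general method of transferring results from the one-way calculus to the two-way
calculus was used by French~\cite{French} for bisimulation quantifiers.

\textbf{\emph{Other axioms for finiteness.}} Kozen~\cite{Kozen88} gave an infinitary
rule with one premise for each finite approximant of a least fixpoint. Scott's
rule~\cite{SdB} replaces such a family of premises by an invariant, and our problem was
to show that a suitable invariant can always be expressed. Over finite \emph{trees},
complete axioms are known for the $\mu$-calculus~\cite{CF} and for fragments of
MSO~\cite{GC}. There well-foundedness of the tree can be taken as an axiom, which is
not possible for finite graphs.

\textbf{\emph{Fitch-style calculi.}} Locks in contexts go back to
Borghuis~\cite{Borghuis}, and their reading as left adjoints is due to
Clouston~\cite{Clouston}, whose concern is typed lambda calculi without fixpoints. Our
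use of the adjunction resembles that reading at the level of provability. The counit $\varepsilon$ is
the Hilbert-style form of his rule for opening a box, and the box case of
Theorem~\ref{thm:certify} is the one place where the proof needs it.

\textbf{\emph{Further logics and smaller systems.}} We do not know whether Scott's rule
can be replaced by finitely many axioms, or by the principle that a regular program is
well-founded exactly when its converse is. Our invariants come from
Theorem~\ref{thm:jw}, and we make no claim about the size of derivations. Finally, our
method does not cover graded modalities together with converse, because folding does
not preserve numbers of neighbours. An axiomatisation of that logic over finite models
would have to account for counting arguments as well as for fixpoints.


\appendix

\section{Left Adjoints and Finite Completeness}\label{app:bounded}

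\subsection{Proof of Lemma~\ref{lem:bounded} (Boundedness)}

Fix a $\mu$-subformula $\beta$. Throughout this proof a path is a finite $\beta$-path
of the certificate. An edge is \emph{marked} if it leaves a position $(s,\beta)$, and a
path is marked if it has a marked edge. Marked edges stay at their node. It suffices to
bound the number of marked edges on a path.

The \emph{sort} of $(s,\psi)$ is $\psi$ together with the isomorphism type of the
labelled subtree at $s$. Let $m$ be the number of sorts. A path is \emph{descending} if
it stays in the subtree at its first node, \emph{ascending} if it stays in the subtree
at its last node, and a \emph{loop} if it is both. Each kind is closed under
concatenation.

The edges within a subtree are determined by its labels. So a descending path can be
copied to start at any position with the sort of its first position. Likewise an
ascending path can be copied to end at any position with the sort of its last. Copying
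preserves marks and sorts.

Let $d(p)$ be the largest number of marked descending paths that can be concatenated
starting from the position $p$. Then $d(p)<m$. For otherwise two of the endpoints have
the same sort, and repeated copies of the segment between them form a forward bad path.
Let $u(q)$ be the largest number of marked ascending paths that can be concatenated
ending at $q$. Then $u(q)<m$, as otherwise repeated copies form a backward bad path.
From the definitions:
\begin{itemize}
\item a descending path from $p$ to $q$ gives $d(q)\leq d(p)$, strictly if it is
marked;
\item an ascending path from $p$ to $q$ gives $u(p)\leq u(q)$, strictly if it is
marked.
\end{itemize}

\begin{lemma}\label{lem:loop}
A loop from $p$ to $q$ has at most $2^{d(p)+u(q)}$ marked edges.
\end{lemma}
\begin{proof}
By induction on its length. We may assume that it has at least two marked edges. Let
$s$ be the node of $p$ and $q$.

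Suppose the loop visits $s$ at an intermediate position $r$. Then it splits into
shorter loops from $p$ to $r$ and from $r$ to $q$, with $d(r)\leq d(p)$ and
$u(r)\leq u(q)$. If only one of these is marked, induction applies to it directly. If
both are marked, both inequalities are strict. Each then has at most
$2^{d(p)+u(q)-1}$ marked edges by induction.

Otherwise the loop consists of an edge to a child of $s$, a loop at that child from
some $p'$ to some $q'$, and an edge back. The two outer edges are unmarked. The first
is descending and the second ascending, so $d(p')\leq d(p)$ and $u(q')\leq u(q)$, and
induction applies. \qed
\end{proof}

So every loop has at most $4^m$ marked edges. Now take a descending path, and cut it at
its last visit to its first node. The first part is a loop. The rest, if non-empty, is
an unmarked edge to a child followed by a descending path. Repeating this, we write the
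path as loops separated by unmarked downward edges. The value of $d$ never increases
along this decomposition, and drops across each marked loop. So fewer than $m$ of the
loops are marked, and the path has at most $m4^m$ marked edges. The same bound holds
for ascending paths, cutting at first visits and using $u$.

Finally, any path stays in the subtree at the node nearest the root that it visits.
Cutting at a visit to that node gives an ascending path and a descending path. Hence it
has at most $2m4^m$ marked edges. \qed


\section{Guarded Negation Fixpoint Logic}\label{app:guarded}

\subsection{Proof of Lemma~\ref{lem:interp} (Interpretation)}

For part 1, first read all propositional variables as $k$-ary predicate variables. This
reading commutes with substitution. The axioms K and $\varepsilon$ become first-order
theorems, and necessitation becomes generalisation. The three fixpoint schemes become
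instances of their counterparts in $\vdash_1$. The final substitution then gives
$\theta^\dagger$.

For part 2, $\kappa^\dagger$ is a theorem of first-order logic with equality, so
$(\A\kappa)^\dagger$ follows by coinduction.

Part 3 is by induction on $\psi$, for all $\sigma$. Atoms and Boolean connectives are
immediate. We write $\leq$ for provable implication, taken componentwise on vectors.

\textbf{Fixpoints}: For a formula $\xi(\bar x)$, and a vector $\Xi$ of formulae in the
variables $\bar v$ indexed by tuples of names, put
\[
  h(\xi)_{\bar\imath}\;\defeq\;\xi(v_{\bar\imath})
  \qquad\qquad
  h_*(\Xi)(\bar x)\;\defeq\;\bigwedge_{\bar\imath}
  \forall\bar v\,(v_{\bar\imath}=\bar x\to\Xi_{\bar\imath}).
\]
By first-order reasoning, $h(\xi)\leq\Xi$ if and only if $\xi\leq h_*(\Xi)$, so $h$ is
a left adjoint. Let $\Phi$ be the operator defined by the body of the fixpoint, and
$\Psi$ the operator defined by the interpreted equations. By induction and
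substitution, $\Psi(h\xi)$ is provably equivalent to $h(\Phi\xi)$ for every $\xi$.

Hence $h(\mu\Phi)$ is a fixpoint of $\Psi$, and $\mu\Psi\leq h(\mu\Phi)$. Conversely,
let $\xi=h_*(\mu\Psi)$, so that $h\xi\leq\mu\Psi$. Then
\[
  h(\Phi\xi)\;\leq\;\Psi(h\xi)\;\leq\;\Psi(\mu\Psi)\;\leq\;\mu\Psi ,
\]
so $\Phi\xi\leq\xi$ by the adjunction. Park's rule gives $\mu\Phi\leq\xi$, that is,
$h(\mu\Phi)\leq\mu\Psi$.

\textbf{Queries}: Express the intended meaning of $Q_{H,\tau}$ by the formula
\[
  \Big(\exists(F_H\setminus\dom\,\tau)\bigwedge_{j\in H}\psi_j\Big)[v_{\tau x}/x].
\]
Each of (Q1)--(Q4), read with these meanings, implies the meaning of $Q_{H,\tau}$. This
takes induction for (Q1) and first-order reasoning for the rest. By Park's rule the
translation implies the query.

Conversely, let $\sigma$ name the free variables of the query, and let $J$ be its
range. There are at most $k$ variables in all, so $\sigma$ extends to a total map
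$\tau$ on $F_I$ that sends the quantified variables injectively outside $J$. In the
least solution, (Q1) and (Q3) give $\bigwedge_j\psi_j^\tau\leq Q_{I,\tau}$, and (Q2)
gives $Q_{I,\tau}\leq Q_{I,\sigma}$. As each $e_{ii}^\dagger$ is a theorem, (Q4) gives
$(\Di_JQ_{I,\sigma})^\dagger\leq Q_{I,\sigma}^\dagger$. So
$(\Di_J\bigwedge_j\psi_j^\tau)^\dagger$ implies the translation. By induction that
formula is provably equivalent to the query, with $v_{\sigma x}$ in place of each free
$x$. \qed

\subsection{Proof of Lemma~\ref{lem:decode} (Decoding)}

Let $M$ be a finite two-way model with $M,w\models\A\kappa\land\varphi^\emptyset$, and
let $T=T(M,w)$. As $M$ is two-way, $\last:T\to M$ is a bounded morphism. So it
preserves and reflects the truth of modal formulae. We first build an infinite
structure from $T$, then check that it satisfies $\varphi$, and then make it finite.

\textbf{The structure}: By $\kappa$, each node $s$ describes a structure on $[k]$
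modulo the $e_{ij}$. If $t$ is a $J$-child of $s$, the substructures named by $J$ at
$s$ and at $t$ are isomorphic by their names. Starting at the root, attach a fresh copy
of the structure of each child along that substructure, adding no other tuples to the
relations. Let $\fA$ be the union.

Write $s(i)$ for the element named $i$ at $s$, and call $\{s(1),\ldots,s(k)\}$ the
\emph{bag} of $s$. By construction:
\begin{itemize}
\item the structure described by $s$ is the substructure of $\fA$ induced on its bag;
\item every element, and every tuple of a relation of $\fA$, lies in some bag;
\item the nodes whose bags contain a given element form a connected set;
\item if $t$ is a $J$-child of $s$, then $s(i)=t(i)$ for $i\in J$, and the two bags
have no other common elements.
\end{itemize}
A \emph{bag relation} is a set of tuples each of which lies in some bag. For such a
relation $X$, put $h(X)_{\bar\imath}=\{s\mid s(\bar\imath)\in X\}$. The map $h$ is
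injective and preserves unions.

\begin{lemma}\label{lem:tree}
Interpret the free predicate variables $X$ of $\psi$ by bag relations, and each
$X_{\bar\imath}$ by $h(X)_{\bar\imath}$. Then $T,s\models\psi^\sigma$ if and only if
$\psi$ holds in $\fA$ under the assignment $x\mapsto s(\sigma x)$.
\end{lemma}
\begin{proof}
By induction on $\psi$. Atoms and Boolean connectives are immediate.

For a fixpoint, the operator $\Phi$ defined by the body yields bag relations, because
of its guard. By induction $\Psi\circ h=h\circ\Phi$, where $\Psi$ is the operator
defined by the equations. As $h$ preserves unions, it sends each transfinite iterate of
$\Phi$ to the corresponding iterate of $\Psi$. So $h(\mu\Phi)=\mu\Psi$.

For a query, the intended meanings are closed under (Q1)--(Q4), so they contain the
least solution. Conversely, let $g$ be an assignment on $F_H$ that satisfies all
$\psi_j$ with $j\in H$, and has $g(x)=s(\tau x)$ on $\dom\,\tau$. We show that $s$ is
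in $Q_{H,\tau}$. Each of the four forms of conjunct can hold only of a tuple lying in a
bag. So for each $j$ we may choose a node $s_j$ whose bag contains the values of the
free variables of $\psi_j$. We use induction on $|H|$, and within that on the sum of
the distances from $s$ to the $s_j$.

By (Q2) we may assume that $\tau$ names every variable whose value is in the bag of
$s$. There are three cases.
\begin{itemize}
\item Some $s_j$ is $s$. If $H=\{j\}$, use (Q1) and the outer induction. Otherwise use
(Q3) to split $\{j\}$ from the rest.
\item No $s_j$ is $s$, and they lie in more than one component of $T$ with $s$ removed.
Use (Q3) to split the conjuncts of one component from the rest. The value of a shared
variable occurs in both parts, so by connectedness it is in the bag of $s$.
\item All $s_j$ lie in the component of a single neighbour $t$, joined to $s$ by a
$J$-edge. For $x\in\dom\,\tau$, the value $g(x)$ is in the bag of $s$ and in that of
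some $s_j$, and hence in that of $t$. So it has a name $\tau'x\in J$ at both $s$ and
$t$. Use (Q4); the distances decrease. \qed
\end{itemize}
\end{proof}

In particular $\fA\models\varphi$.

\textbf{Convergence}: Call a bag relation $X$ \emph{tame} if each
$h(X)_{\bar\imath}$ is a union of fibres of $\last$. Suppose that the free predicate
variables of a fixpoint formula are interpreted by tame relations. By
Lemma~\ref{lem:tree}, and because $\last$ is a bounded morphism, its operator takes
tame relations to tame relations. Arities of predicate variables are at most $k$, so an
increasing chain of tame relations has at most $n=|M|\cdot k^k$ strict steps. Hence the
iteration from $\emptyset$ stays tame, and reaches the fixpoint by stage $n$.

\textbf{The finite structure}: Let $\psi$ be a subformula of $\varphi$, and let $\rho$
assign GNFO formulae to its free predicate variables. We define a GNFO formula
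$\psi\{\rho\}$ by recursion on $\psi$, recording some sentences as we go. Predicate
variables are replaced according to $\rho$, and the first-order connectives are
preserved. For $[\mu X\bar x.\alpha\land\chi](\bar y)$ put
\[
  \theta_0\defeq\bot \qquad\qquad
  \theta_{i+1}\defeq\alpha\land\chi\{\rho,X\mapsto\theta_i\}\quad(0\leq i\leq n).
\]
The result is $\theta_n(\bar y)$, and we record the sentence
\[
  \neg\exists\bar x\,\big(\theta_{n+1}\land(\alpha\land\neg\theta_n)\big).
\]
This is in GNFO, and as $\theta_{n+1}$ implies $\alpha$, it says that $\theta_{n+1}$
implies $\theta_n$.

Take any structure that satisfies the sentences recorded in computing $\psi\{\rho\}$.
By induction on $\psi$, the formula $\psi\{\rho\}$ is there equivalent to $\psi$ under
the interpretation $\rho$. Indeed $\theta_i$ defines stage $i$ of the iteration, and
the recorded sentence says that stage $n$ is the fixpoint.

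In $\fA$ the recorded sentences are true whenever $\rho$ defines tame relations. This
follows by the same induction, since by convergence each $\theta_i$ defines a tame
relation and stage $n$ is the fixpoint. Starting from the empty $\rho$, we find that
$\fA$ satisfies $\varphi\{\}$ and the finitely many sentences recorded in computing it.

Their conjunction is thus a satisfiable GNFO sentence. Every satisfiable GNFO sentence
has a finite model~\cite{BCS}, and a model of this one satisfies $\varphi$. \qed

\end{document}
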